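\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fG}{{\mathfrak G}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
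\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\GL}{{\rm GL}}
\newcommand{\St}{{\rm St}}

\begin{document}

\title{Total Betti numbers of nilpotent Lie algebras\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the total homology of a nilpotent Lie algebra from below in terms of its dimension $n$.
In characteristic $2$ we prove that it has dimension at least $2^n/d$, where $d$ is the largest
dimension of a simple module, and that this is asymptotically optimal for each value of $d$.
We deduce the bound $2^{n/2}$ for restricted nilpotent Lie algebras and the bound
$2^{n/(2\log_2n+3)}$ for all nilpotent Lie algebras in this characteristic.
We also show that, for every prime $p$, the number of $p$-torsion summands in the integral homology of
the Lie ring of strictly upper triangular $m\times m$ matrices grows exponentially in $m^2$.
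\end{abstract}

\section*{Introduction}

Let $\fg$ be a nilpotent Lie algebra of dimension $n$ over a field $k$ and let
$b(\fg)=\sum_i\dim H_i(\fg,k)$ be its total Betti number. The Chevalley--Eilenberg complex gives
$b(\fg)\le 2^n$, and it is an old problem to find out how much smaller $b(\fg)$ can be.
Dixmier \cite{Di} proved that $b(\fg)\ge 2n$. In characteristic zero the toral rank conjecture
predicts that $b(\fg)\ge 2^z$, where $z$ is the dimension of the centre. For two-step nilpotent
algebras this was proved by Deninger and Singhof \cite{DS}, and Tirao \cite{Ti} improved their bound to
$2^{(n+z)/2}$. In characteristic $2$ the inequality $b(\fg)\ge 2^z$ follows from
VandeBogert's recent proof of the generalized total rank conjecture \cite{Va}.

The bound $2^z$ says little when the centre is small, and in characteristic zero no bound
exponential in $n$ is possible. Indeed, the Lie algebra $\fn_m$ of strictly upper triangular
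$m\times m$ matrices has dimension $\binom m2$, while $b(\fn_m(\QQ))=m!$ by Kostant's theorem \cite{Ko}.
The integral homology of $\fn_m$ is larger than this. It has $p$-torsion exactly when
$p\le m-2$ (see \cite{Dw} and \cite{LV}, and \cite{UGA} for other root systems), and it has been
computed for $m\le 8$ in \cite{LV}. As far as we know, the order of growth of this torsion has remained open.
So has the more general question whether in a fixed positive characteristic $b(\fg)$ has to be
exponentially large in $n$.

We answer the first question for all primes. We answer the second one in characteristic $2$, completely for restricted
Lie algebras and up to a logarithm in the exponent for all others.
Our main tool is the following inequality, proved in Section~\ref{S:antipode}. Here $d(\fg)$ denotes the
largest dimension of a simple $\fg$-module over the algebraic closure of $k$.

\begin{Theorem}\label{main1}
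Every nilpotent Lie algebra $\fg$ of dimension $n$ over a field of characteristic $2$ satisfies
$$b(\fg)\ge \frac{2^n}{d(\fg)}.$$
For every power $q$ of $2$ and every $\epsilon>0$ there is such a Lie algebra with
$d(\fg)=q$ and $b(\fg)\le(1+\epsilon)2^n/q$.
\end{Theorem}

The proof rests on the observation that in characteristic $2$ the Chevalley--Eilenberg differential
is the leading term of the operator $1+\sigma$, where $\sigma$ is the antipode of the enveloping algebra.
On the division ring of fractions the homology of $1+\sigma$ can be computed exactly.
The use of $1+\tau$ as a differential, for an involution $\tau$, is classical in Smith theory, and it is central to \cite{Va},
where $\tau$ swaps the factors of a tensor square over a commutative ring.

To apply Theorem \ref{main1} one needs an upper bound for $d(\fg)$. For restricted Lie algebras such a bound goes back to
Weisfeiler and Kac \cite{WK}. For other Lie algebras we obtain one in Section \ref{S:simple}.
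The outcome is the next theorem, in which $\ind \fg$ is the index of $\fg$.

\begin{Theorem}\label{main2}
Let $\fg$ be a nilpotent Lie algebra of dimension $n$ over a field of characteristic $2$,
and let $z$ be the dimension of its centre.
\begin{enumerate}
\item If $\fg$ is restricted then
$$\log_2b(\fg)\ge \frac{n+\ind\fg}{2}\ge \frac{n+z}{2}.$$
\item If $\fg$ is arbitrary and its nilpotency class is at most $2^J$ for an integer $J\ge 1$, then
$$\log_2b(\fg)\ge z+\max\left\{\frac{n-\ind \fg}{4},\ \frac{n-z}{2J+1}\right\}.$$
In particular, $\log_2b(\fg)\ge n/(2\log_2n+3)$.
\end{enumerate}
\end{Theorem}

Part (1) applies to the Lie algebra of any unipotent algebraic group in characteristic $2$.
For these algebras it extends Tirao's bound to arbitrary nilpotency class.

For triangular matrices we can treat all primes and all rational coefficient modules (see Section~\ref{S:triangular}).
Here the method is different: we split off the Steinberg block of a suitable Levi subgroup, a device
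used for quantum groups by Bendel, Nakano, Parshall and Pillen \cite{BNPP}.

\begin{Theorem}\label{main3}
Let $k$ be a field of characteristic $p>0$. Then for every non-zero finite-dimensional rational
$\GL_m$-module $V$ over $k$ we have
$$\sum_i\dim H_i(\fn_m(k),V)\ge 2^{m(m-p)/(2p)}.$$
\end{Theorem}

It follows that for fixed $p$ the logarithm of the number of $p$-torsion summands of $H_*(\fn_m(\ZZ),\ZZ)$
has exact order $m^2$ (see Corollary \ref{torsion}). Theorem \ref{main2} gives lower bounds for the
integral homology of all nilpotent Lie rings that are free of finite rank (see Corollary \ref{rings}).

We do not know whether the logarithm in Theorem \ref{main2}, (2) can be removed, and we have no analogue of
that theorem in odd characteristic. Our results say nothing about the toral rank conjecture in characteristic zero.

\medskip

Section 1 collects facts about restricted Lie algebras and involutions. Theorems \ref{main1}, \ref{main2} and \ref{main3}
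are proved in Sections 2, 3 and 4, respectively. Section 5 contains the consequences for integral homology.

\subsection*{Notation}

Lie algebras over fields are finite-dimensional unless we say otherwise.
Betti numbers do not change under field extensions, so in Sections 1--4 the field $k$ is algebraically closed.
It has characteristic $2$ in Sections 1--3.

A Lie algebra has \emph{class at most $c$} if all brackets of $c+1$ elements vanish.
For $\lambda\in\fg^*$ we consider the alternating form $B_\lambda(x,y)=\lambda([x,y])$, and we set
$\ind\fg=\dim \fg-\max_\lambda\rk B_\lambda$. Clearly $\ind\fg\ge z$.
If $\theta$ is an endomorphism of a vector space $A$ with $\theta^2=0$, we write $H(A,\theta)=\ker\theta/\im\theta$.

\section{Preliminaries}

\subsection{Enveloping algebras}\label{enveloping}

The standard facts recalled here can be found in \cite[Chapters 2, 5 and 6]{SF}.
A restricted Lie algebra $\fG$ carries an operation $y\mapsto y^{[2]}$ such that
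$$(ay)^{[2]}=a^2y^{[2]},\qquad (x+y)^{[2]}=x^{[2]}+y^{[2]}+[x,y],\qquad \ad (y^{[2]})=(\ad y)^2 $$
for $a\in k$ and $x,y\in\fG$. We write $y^{[2^j]}$ for its $j$-th iterate.
The elements $\xi(y)=y^2+y^{[2]}$ are central in the enveloping algebra $U(\fG)$.
They generate a polynomial ring $Z_0$ in $N=\dim\fG$ variables.
The algebra $U(\fG)$ is a free $Z_0$-module of rank $2^N$, with a basis given by the square-free ordered monomials in any basis of $\fG$.
Simple $\fG$-modules are finite-dimensional, so the elements $\xi(y)$ act on them by scalars.
A module is called \emph{restricted} if all $\xi(y)$ act on it by zero.

Let $K_0$ be the fraction field of $Z_0$. Since $U(\fG)$ is a domain,
$$D(\fG)=U(\fG)\otimes_{Z_0}K_0$$
is a division algebra of dimension $2^N$ over $K_0$. We use the following theorem of Zassenhaus \cite{Za}.

\begin{Theorem}\label{Zassenhaus}
The dimension of $D(\fG)$ over its centre is equal to $d(\fG)^2$.
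\end{Theorem}

We say that $\fG$ is \emph{unipotent} if, over every algebraically closed extension of $k$,
the trivial module is its only simple restricted module.

\subsection{Restricted envelopes}

\begin{Lemma}\label{span}
Let $\fp$ be a Lie subalgebra of a possibly infinite-dimensional restricted Lie algebra, and let $v_1,\dots,v_r$ be a basis of $\fp$.
Let $\fP$ be the span of the elements $v_i^{[2^j]}$, $j\ge0$. Then $[\fP,\fP]\subset[\fp,\fp]$,
and $\fP$ is the smallest restricted subalgebra containing $\fp$.
\end{Lemma}

\begin{proof}
For $v,w\in\fp$ we have
$[v^{[2^i]},w^{[2^j]}]=(\ad v)^{2^i-1}(\ad w)^{2^j}(v)\in[\fp,\fp]$.
This gives the first claim. By the formula for $(x+y)^{[2]}$, the space $\fP$ is then stable under $y\mapsto y^{[2]}$.
\end{proof}

Let $\fg$ be a nilpotent Lie algebra of dimension $n$ and of class at most $2^J$, where $J\ge1$.
Choose a basis $x_1,\dots,x_n$ such that the subspaces $\fg_i=\langle x_1,\dots,x_i\rangle$ satisfy
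$[\fg,\fg_i]\subset\fg_{i-1}$.

\begin{Lemma}\label{envelope}
There is a restricted Lie algebra $\fG\supset\fg$ with the following properties.
\begin{enumerate}
\item For every basis $v_1,\dots,v_n$ of $\fg$ the elements $v_i^{[2^j]}$, $j\ge 0$, span $\fG$.
Moreover, $x_i^{[2^J]}=0$ for all $i$.
\item $[\fG,\fG]\subset\fg$ and $[\fG,\fg_i]\subset\fg_{i-1}$, so $\fG$ is nilpotent. The centre of $\fg$ is central in $\fG$.
\item $\fG$ is unipotent.
\item $d(\fG)\le d(\fg)$ and $b(\fG)\le 2^{\dim\fG-n}\,b(\fg)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider $U(\fg)$ as a restricted Lie algebra with $y^{[2]}=y^2$. The elements $x_i^{2^j}$ are linearly independent by the
Poincar\'e--Birkhoff--Witt theorem, and by Lemma \ref{span} they span a restricted subalgebra.
Since $(\ad x_i)^{2^J}=0$ on $\fg$, the elements with $j\ge J$ span a central restricted ideal of it.
We let $\fG$ be the quotient. It has dimension $nJ$ and it contains $\fg$.
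Properties (1) and (2) follow from Lemma \ref{span} and the equality $\ad(x^{[2^j]})=(\ad x)^{2^j}$.

Let $M$ be a simple restricted module over an algebraically closed extension of $k$.
Suppose that $\fg_{i-1}$ acts on $M$ by zero. Then $x_i$ commutes with the action of $\fG$, so it acts by a scalar.
This scalar vanishes because $x_i^{[2^J]}=0$. By induction $\fg$ acts by zero, and hence so does $\fG$. This proves (3).

On a simple $\fG$-module the operators $y^{[2]}$ and $y^2$ differ by a scalar. So by (1) such a module remains simple over $\fg$,
which gives $d(\fG)\le d(\fg)$. Finally, the Hochschild--Serre spectral sequence
$H_*(\fG/\fg,H_*(\fg))\Rightarrow H_*(\fG)$ bounds $b(\fG)$ by the dimension of $\Lambda(\fG/\fg)\otimes H_*(\fg)$.
\end{proof}

\subsection{Involutions of central simple algebras}

The next lemma is well known (see \cite[Proposition 2.6]{KMRT}).

\begin{Lemma}\label{involution}
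Let $D$ be a central simple algebra of dimension $e^2$ over a field $K$ of characteristic $2$, and let $\sigma$ be
a $K$-linear anti-automorphism of $D$ with $\sigma^2=1$. Then $\dim_KH(D,1+\sigma)=e$.
\end{Lemma}

\begin{proof}
After extending $K$ we may assume that $D$ is the algebra of $e\times e$ matrices. By the Skolem--Noether theorem
$\sigma(a)=g^{-1}a^tg$ for some invertible $g$. The condition $\sigma^2=1$ forces $g^t=cg$ for a scalar $c$ with $c^2=1$, so $g^t=g$.
Therefore $g\sigma(a)=(ga)^t$, i.e., $\sigma$ is conjugate to transposition as a linear map.
For transposition the kernel of $1+\sigma$ consists of the symmetric matrices, and the image consists of the symmetric
matrices with zero diagonal.
\end{proof}

\section{The antipode and the Chevalley--Eilenberg complex}\label{S:antipode}

\subsection{The lower bound}

Let $\fG$ be a restricted Lie algebra of dimension $N$ and let $D=D(\fG)$.
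As $-1=1$ in $k$, the antipode $\sigma$ of $U(\fG)$ is given by
$$\sigma(y_1\cdots y_j)=y_j\cdots y_1\qquad\text{for } y_1,\dots,y_j\in\fG.$$
It fixes all $\xi(y)$, so it extends to a $K_0$-linear anti-automorphism of $D$. We have $\sigma^2=1$ and hence $(1+\sigma)^2=0$.

\begin{Proposition}\label{leading-term}
We have $b(\fG)\ge\dim_{K_0}H(D,1+\sigma)$.
\end{Proposition}

\begin{proof}
Let $D_j\subset D$ be the $K_0$-span of the products of at most $j$ elements of $\fG$.
For $x,y\in\fG$ both $xy+yx=[x,y]$ and $y^2=y^{[2]}+\xi(y)$ lie in $D_1$.
So there is a surjective homomorphism of graded algebras
$$\Lambda(\fG)\otimes_kK_0\longrightarrow\gr D.$$
It is an isomorphism, since both sides have dimension $2^N$.

The word $y_1\cdots y_j$ can be reversed by interchanging adjacent letters so that each pair of letters is interchanged
exactly once. Interchanging $y_a$ and $y_b$ changes the product by a product of $[y_a,y_b]$ and the remaining $j-2$ letters.
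The class of the latter product modulo $D_{j-2}$ does not depend on the order of its factors. Hence
$$(1+\sigma)(y_1\cdots y_j)\equiv\sum_{a<b}[y_a,y_b]\prod_{i\ne a,b}y_i \pmod{D_{j-2}}.$$
Thus $1+\sigma$ maps $D_j$ to $D_{j-1}$, and the induced endomorphism of $\gr D$ is the Chevalley--Eilenberg
differential $\partial$. The leading term of an element of $\ker(1+\sigma)$ lies in $\ker\partial$,
so $\dim\ker\partial\ge\dim\ker(1+\sigma)$. Therefore
$$b(\fG)=2\dim\ker\partial-2^N\ge2\dim\ker(1+\sigma)-2^N=\dim H(D,1+\sigma).\qedhere$$
\end{proof}

\begin{Proposition}\label{unipotent}
If $\fG$ is unipotent then $b(\fG)\ge 2^N/d(\fG)$.
\end{Proposition}

\begin{proof}
Let $K$ be the centre of $D$. We first show that $\sigma$ is $K$-linear.

Let $\Omega$ be an algebraic closure of $K_0$ and let $M$, $M'$ be simple modules over $D\otimes_{K_0}\Omega$.
Each $\xi(y)$ acts on $M$ and on $M'$ by the same scalar, so $\Hom_\Omega(M,M')$ is a non-zero restricted module over $\fG\otimes_k\Omega$.
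As $\fG$ is unipotent, it contains a non-zero invariant vector, which is an isomorphism $M\to M'$.
So $D\otimes_{K_0}\Omega$ has only one simple module, and its centre $K\otimes_{K_0}\Omega$ has no non-trivial idempotents.
This means that the extension $K_0\subset K$ is purely inseparable. Hence the $K_0$-automorphism $\sigma|_K$ is the identity.

Set $e=d(\fG)$. By Theorem \ref{Zassenhaus} we have $e^2[K:K_0]=2^N$. So Lemma \ref{involution} gives
$$\dim_{K_0}H(D,1+\sigma)=e\,[K:K_0]=2^N/e,$$
and it remains to apply Proposition \ref{leading-term}.
\end{proof}

Together with parts (3) and (4) of Lemma \ref{envelope}, this gives the following corollary, which contains the inequality of Theorem \ref{main1}.

\begin{Corollary}\label{general}
Let $\fg$ be a nilpotent Lie algebra of dimension $n$ and let $\fG$ be as in Lemma \ref{envelope}. Then
$$b(\fg)\ge\frac{2^n}{d(\fG)}\ge\frac{2^n}{d(\fg)}.$$
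\end{Corollary}

\subsection{Optimality}

For $q=1$ the last assertion of Theorem \ref{main1} holds for abelian Lie algebras. So let $q=2^j\ge2$.
Consider $V=(k[t]/(t^q))^{\oplus r}$ as an abelian Lie algebra and set $\fg=kx\ltimes V$, where $x$ acts as multiplication by $t$.
This is a nilpotent Lie algebra of dimension $n=rq+1$. The following proposition completes the proof of Theorem \ref{main1}.

\begin{Proposition}\label{example}
We have $b(\fg)\le 2^n/q+2^{(n+1)/2}$. If $r$ is large then $d(\fg)=q$.
\end{Proposition}

\begin{proof}
The Chevalley--Eilenberg complex of $\fg$ is the cone of the derivation $x$ of $\Lambda V$. So $b(\fg)$ is twice the number of Jordan blocks of
$x$ on $\Lambda V$. The operator $x^{2^i}$ is the derivation induced by $t^{2^i}$. In particular $x^q=0$, and there are at most
$2^{rq}/q$ blocks of the maximal size $q$.

Each smaller block contributes at least $1$ to the dimension of $H(\Lambda V,x^{q/2})$.
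With respect to $t^{q/2}$ the space $V$ is a sum of $rq/2$ Jordan blocks of size $2$, and the exterior algebra of such a block
has $2$-dimensional homology. By the K\"unneth formula there are therefore at most $2^{rq/2}$ smaller blocks. This proves the inequality.

A simple $\fg$-module contains a common eigenvector $v$ of $V$, and the central element $x^q$ of $U(\fg)$ acts on it by a scalar.
So the module is spanned by $v,xv,\dots,x^{q-1}v$, and $d(\fg)\le q$.
By Corollary \ref{general} we also have $d(\fg)\ge2^n/b(\fg)$, which is greater than $q-1$ for large $r$.
\end{proof}

\section{Dimensions of simple modules}\label{S:simple}

\subsection{Restricted Lie algebras}

The following bound is due to Weisfeiler and Kac \cite{WK}. We include the usual inductive proof
to make clear that it is valid in characteristic $2$.

\begin{Lemma}\label{Kirillov}
Let $M$ be a simple module over a nilpotent restricted Lie algebra $\fG$. Then there is $\lambda\in\fG^*$ such that
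$\log_2\dim M\le\frac12\rk B_\lambda$.
\end{Lemma}

\begin{proof}
Let $\fs\subset\fG$ be the ideal of elements acting on $M$ by scalars and let $\mu\in\fs^*$ record these scalars.
We prove by induction on $\dim\fG$ that $\lambda$ can be found among the extensions of $\mu$. If $\fs=\fG$ then $\dim M=1$ and we take $\lambda=\mu$.

Otherwise, nilpotency gives an element $y\notin\fs$ with $[\fG,y]\subset\fs$. By Schur's lemma the linear form $\mu([\,\cdot\,,y])$ is non-zero.
Its kernel $\fG'$ consists of the elements whose action on $M$ commutes with that of $y$.
So $\fG'$ is a restricted subalgebra of codimension $1$ containing $\fs$ and $y$.
Choose $x\in\fG\setminus\fG'$ and a simple $\fG'$-submodule $M'\subset M$.
The basis of $U(\fG)$ over $Z_0$ described in Subsection \ref{enveloping} shows that $M=M'+xM'$. Hence $\dim M\le2\dim M'$.

Let $\lambda'$ be the form on $\fG'$ provided by the induction hypothesis for $M'$, and let $\lambda$ be any extension of $\lambda'$ to $\fG$.
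Then $\lambda|_{\fs}=\mu$. So $y$ lies in the radical of $B_{\lambda'}$, whereas $B_\lambda(x,y)\ne0$.
It follows that $\rk B_\lambda\ge\rk B_{\lambda'}+2$, which completes the induction.
\end{proof}

If $\fg$ is nilpotent and restricted, the lemma gives $\log_2d(\fg)\le(n-\ind\fg)/2$.
So Theorem \ref{main2}, (1) follows from Theorem \ref{main1}.

\begin{Remark}
This bound is also asymptotically optimal. Let us adjoin to the algebra of Proposition \ref{example} the commuting derivations
$t^2,t^4,\dots,t^{q/2}$ of $V$. We obtain a restricted nilpotent Lie algebra $\fg'$ of dimension $n'=n+j-1$, in which $V$ is an abelian ideal of codimension $j$.
So $(n'+\ind\fg')/2\ge n'-j$. On the other hand $b(\fg')\le2^{j-1}b(\fg)\le(1+o(1))\,2^{n'-j}$ as $r\to\infty$.
\end{Remark}

\subsection{Arbitrary nilpotent Lie algebras}

Let $\fg$, $\fg_i$, $J$ and $\fG$ be as in Lemma \ref{envelope}, and let $z$ be the dimension of the centre of $\fg$.
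The dimension $nJ$ of $\fG$ is too large for the bound $\rk B_\lambda\le \dim\fG$ to be of any use.
The next proposition shows that the rank is in fact at most $2n$, with a gain that increases with the rank of $B_\lambda$ on $\fg$.

\begin{Proposition}\label{rank}
Let $\lambda\in\fG^*$ and let $2s$ be the rank of the restriction of $B_\lambda$ to $\fg$. Then
$$\frac12\rk B_\lambda\le\min\left\{Js,\ n-z-\frac s2\right\}.$$
\end{Proposition}

\begin{proof}
Write $B=B_\lambda$. Orthogonal complements are taken in $\fG$ with respect to $B$. Set $\fh=\fg^\perp$.

We first recall Vergne's construction of a polarization \cite{Ve}. Let $\fr_i=\fg_i\cap\fg_i^\perp$ and
$\fp=\fr_1+\dots+\fr_n$. This space is isotropic. By induction on $i$, the sum $\fr_1+\dots+\fr_i$ is a maximal isotropic
subspace of $\fg_i$. Indeed, when we pass from $\fg_{i-1}$ to $\fg_i$, either the rank of $B$ goes up by $2$ and the dimension of maximal
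isotropic subspaces does not change, or this dimension goes up by $1$ and $\fr_i\not\subset\fg_{i-1}$.
So $\fp$ has codimension $s$ in $\fg$.

Let $h\in\fg_i^\perp$, $x\in\fr_i$ and $y\in\fg_i$. Since $\fg_i$ is an ideal of $\fG$, the Jacobi identity gives
$$B([h,x],y)=B(h,[x,y])+B(x,[h,y])=0.$$
Thus $[\fg_i^\perp,\fr_i]\subset\fr_i$. The space $\fg_i^\perp$ contains $\fh$ and all $\fr_j$ with $j\ge i$. Hence
$$[\fp,\fp]\subset\fp\qquad\text{and}\qquad[\fh,\fp]\subset\fp.$$

Let $\fP$ be the restricted subalgebra generated by $\fp$. By Lemma \ref{span} we have $[\fP,\fP]\subset[\fp,\fp]\subset\ker\lambda$,
so $\fP$ is isotropic. Complete a basis of $\fp$ to a basis of $\fg$ by $s$ of the vectors $x_i$.
By Lemma \ref{envelope}, (1), the corresponding $Js$ elements $x_i^{[2^j]}$ with $0\le j<J$ span $\fG$ modulo $\fP$.
An alternating form with an isotropic subspace of codimension at most $Js$ has rank at most $2Js$. This proves the first bound.

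For the second bound we claim that
\begin{equation}\label{claim}
\rk (B|_{\fh})\le s.
\end{equation}
Let $h\in\fh$. For $v\in\fp$ and $j\ge1$ we have $[v^{[2^j]},h]=(\ad v)^{2^j-1}([v,h])\in[\fp,\fp]$. Therefore
\begin{equation}\label{orth1}
B(\fh,\fg+\fP)=0.
\end{equation}
For every $y\in\fG$ we have $[h,y]\in\fg$, and so
\begin{equation}\label{orth2}
B(h^{[2]},y)=B(h,[h,y])=0.
\end{equation}
In particular $h^{[2]}\in\fh$.

Let $\pi:\fG\to Q=\fG/(\fg+\fP)$ be the projection and define $\Phi:\fG\to Q$ by $\Phi(y)=\pi(y^{[2]})$.
As $[\fG,\fG]\subset\fg$, the map $\Phi$ is additive, and it is semilinear with respect to the Frobenius automorphism of $k$.
It vanishes on $\fP$. It is surjective, because $\fG$ is spanned by $\fg$ and the elements $y^{[2]}$.
So the induced map $\fG/\fP\to Q$ has a kernel of dimension $\dim\,(\fg+\fP)/\fP\le s$. It follows that
$$\dim\Phi(\fh)\ge\dim\,(\fh+\fP)/\fP-s\ge\dim\pi(\fh)-s.$$
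Since $\Phi(\fh)\subset\pi(\fh)$, the subspace $\fh\cap\pi^{-1}(\Phi(\fh))$ has codimension at most $s$ in $\fh$.
Each of its elements has the form $h^{[2]}+w$ with $h\in\fh$ and $w\in\fg+\fP$. By (\ref{orth1}) and (\ref{orth2}) such an element is orthogonal to $\fh$.
This proves (\ref{claim}).

Now consider the symplectic space $\fG/\fG^\perp$, whose dimension is $\rk B$. Let $r$ be the dimension of the image of $\fg$ in this space.
The centre of $\fg$ lies in $\fG^\perp$, so $r\le n-z$. The image of $\fh$ is the orthogonal complement of the image of $\fg$, so it has dimension $\rk B-r$.
The two images have the same radical, and this radical has dimension $r-2s$. Hence
$$\rk(B|_{\fh})=\rk B-2r+2s.$$
Together with (\ref{claim}) this gives $\rk B\le2r-s\le2(n-z)-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}, (2)]
For a general $\lambda\in\fG^*$ both $B_\lambda$ and its restriction to $\fg$ have the largest possible rank.
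So in Proposition \ref{rank} we have $2s=n-\ind\fg$, and Lemma \ref{Kirillov} gives $\log_2d(\fG)\le\frac12\rk B_\lambda$.
By Corollary \ref{general} we obtain
$$\log_2b(\fg)\ge n-Js\qquad\text{and}\qquad\log_2b(\fg)\ge z+\frac s2=z+\frac{n-\ind\fg}{4}.$$
Adding $2J$ times the second inequality to the first one gives $(2J+1)\log_2b(\fg)\ge n+2Jz$, which is the other required bound.
The class of $\fg$ is at most $n$, so we can always choose $J\le\log_2n+1$. This gives the last assertion.
\end{proof}

\section{Triangular matrices in arbitrary positive characteristic}\label{S:triangular}

In this section $k$ has characteristic $p>0$. For a restricted Lie algebra $\fl$ we write $u(\fl)$ for its restricted enveloping algebra.

\subsection{The Steinberg block}

Let $L$ be a product of groups $\GL_{m_i}$. Let $\fl$ be the product of the Lie algebras $\mathfrak{sl}_{m_i}$ and let $\fn_L\subset\fl$ be the product of
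the $\fn_{m_i}$. Let $\rho_L$ be the weight whose $i$-th block is $(m_i-1,\dots,1,0)$.
We call a dominant weight $\mu$ of $L$ \emph{special} if within each block the entries of $\mu+\rho_L$ are congruent to each other modulo $p$.
We need three standard facts.
\begin{enumerate}
\item By the linkage principle \cite[II.6.13]{Ja}, the highest weights of the composition factors of a Weyl module lie in one orbit of the dot action of
the affine Weyl group. So either all of them are special or none of them is.
\item By Steinberg's tensor product theorem \cite[II.3.17]{Ja}, a simple $L$-module with special highest weight is, as an $\fl$-module,
a direct sum of copies of the Steinberg module $\St$.
\item $\St$ is a simple, projective and injective $u(\fl)$-module of dimension $p^{\dim\fn_L}$ (see \cite[II.3.18 and II.10.2]{Ja}).
\end{enumerate}

\begin{Lemma}\label{Steinberg}
Let $C$ be a bounded complex of finite-dimensional rational $L$-modules. Assume that some Weyl character with special highest weight
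occurs with a non-zero coefficient in the expansion of $\sum_i(-1)^i\ch C_i$ in Weyl characters.
Then the homology of the total Chevalley--Eilenberg complex $\Lambda(\fn_L)\otimes C$ has dimension at least $2^{\dim\fn_L}$.
\end{Lemma}

\begin{proof}
By (1), the characters of the simple modules with non-special highest weight span the same group as the Weyl characters with non-special highest weight.
So $H_*(C)$ has a composition factor with special highest weight. By (2), $\St$ is a composition factor of $H_*(C)$ over $u(\fl)$.
By (3), the block of $u(\fl)$ containing $\St$ is a matrix algebra. The corresponding central idempotent splits off from $C$ a complex of
$\fl$-modules of the form $\St\otimes M$, where $M$ is a complex of vector spaces with $H_*(M)\ne0$.
So the homology in question contains $H_*(\fn_L,\St)\otimes H_*(M)$.

The restriction of $\St$ to the local algebra $u(\fn_L)$ is projective, and hence it is free of rank $1$.
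Let $Z_0$ be the $p$-centre of $U=U(\fn_L)$. It is a polynomial ring in $\dim\fn_L$ variables, $U$ is free over $Z_0$, and $u(\fn_L)=U\otimes_{Z_0}k$.
Therefore
$$H_*(\fn_L,\St)\simeq\Tor_*^U(k,U\otimes_{Z_0}k)\simeq\Tor_*^{Z_0}(k,k),$$
and this space has dimension $2^{\dim\fn_L}$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

Let $\rho=(m-1,\dots,1,0)$. For $\nu\in\ZZ^m$ set $A_\nu=\det(t_i^{\nu_j})$, so that $A_\rho=\prod_{i<j}(t_i-t_j)$.
The expansion of the character of $V$ in Weyl characters has the form
$$\ch V=\sum_\lambda c_\lambda\,\frac{A_{\lambda+\rho}}{A_\rho},$$
where $\lambda$ runs over dominant weights. Fix $\lambda_0$ with $c_{\lambda_0}\ne0$.
For $0\le i<p$ let $m_i$ be the number of entries of $\lambda_0+\rho$ congruent to $i$ modulo $p$.
Let $L\subset\GL_m$ be the block diagonal subgroup with blocks of sizes $m_0,\dots,m_{p-1}$, empty blocks being omitted.

We have $\fn_m=\fn_L\ltimes\fu$, where $\fu$ is spanned by the matrix units $E_{ij}$ with $i<j$ lying in different blocks.
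The Chevalley--Eilenberg complex $C=\Lambda(\fu)\otimes V$ is a complex of rational $L$-modules, and the Chevalley--Eilenberg complex of $\fn_m$ with
coefficients in $V$ is the total complex $\Lambda(\fn_L)\otimes C$.

Let $\Delta_L$ be the product of the differences $t_i-t_j$ over all pairs $i<j$ lying in the same block. Then
$$\sum_l(-1)^l\ch C_l=\ch V\cdot\prod_{E_{ij}\in\fu}\Big(1-\frac{t_i}{t_j}\Big)
=\pm\,\delta^{-1}\sum_\lambda c_\lambda\,\frac{A_{\lambda+\rho}}{\Delta_L},$$
where $\delta=\prod_{E_{ij}\in\fu}t_j$ is a product of powers of the determinants of the blocks.
By Laplace expansion, $A_{\lambda+\rho}/\Delta_L$ is a sum with signs of the Weyl characters of $L$ with highest weights $\nu-\rho_L$.
Here $\nu$ runs over the rearrangements of $\lambda+\rho$ that are decreasing within each block.
The entries of $\lambda+\rho$ are distinct and $\nu$ determines $\lambda$, so no cancellation occurs in the above sum.

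One of the rearrangements of $\lambda_0+\rho$ puts the entries congruent to $i$ into the $i$-th block.
The corresponding highest weight is special, and it remains special after twisting by $\delta^{-1}$.
So Lemma \ref{Steinberg} applies to $C$. The theorem follows, because by the Cauchy--Schwarz inequality
$$\dim\fn_L=\sum_{i=0}^{p-1}\binom{m_i}{2}\ge\frac{m^2}{2p}-\frac m2=\frac{m(m-p)}{2p}.$$

\section{Applications to integral homology}

Let $\fg$ be a Lie ring whose additive group is free of finite rank. Decompose $H_*(\fg,\ZZ)$ into infinite cyclic groups and cyclic groups of prime power order,
and let $t_p(\fg)$ be the number of summands whose order is a power of $p$. The universal coefficient theorem gives
\begin{equation}\label{UCT}
b(\fg\otimes\FF_p)=b(\fg\otimes\QQ)+2\,t_p(\fg).
\end{equation}

\begin{Corollary}\label{torsion}
For every prime $p$ and every $m$ we have
$$2^{m(m-p)/(2p)}-m!\ \le\ 2\,t_p(\fn_m(\ZZ))\ \le\ 2^{m(m-1)/2}.$$
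Hence for fixed $p$ and $m\to\infty$
$$\Big(\frac1{2p}-o(1)\Big)m^2\le\log_2t_p(\fn_m(\ZZ))\le\frac{m^2}{2}.$$
\end{Corollary}

\begin{proof}
By \cite{Ko} we have $b(\fn_m(\QQ))=m!$. Now use (\ref{UCT}), Theorem \ref{main3} for the trivial module, and the bound
$b(\fn_m(\FF_p))\le2^{\dim\fn_m}$.
\end{proof}

\begin{Corollary}\label{rings}
Let $\fg$ be a nilpotent Lie ring whose additive group is free of rank $n\ge1$. Then the group $H_*(\fg,\ZZ)$ cannot be generated by fewer than
$\frac12\cdot2^{n/(2\log_2n+3)}$ elements. If $\fg$ is the Lie ring of a smooth affine group scheme over $\ZZ$ with unipotent fibres,
or of a nilpotent associative ring, then at least $\frac12\cdot2^{n/2}$ generators are needed.
\end{Corollary}

\begin{proof}
The number of generators is at least $\dim_{\FF_2}(H_*(\fg,\ZZ)\otimes\FF_2)=b(\fg\otimes\QQ)+t_2(\fg)$. By (\ref{UCT}) this is at least
$\frac12\,b(\fg\otimes\FF_2)$. In the two special cases $\fg\otimes\FF_2$ is restricted. So both assertions follow from Theorem \ref{main2}.
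\end{proof}

\end{document}
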